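\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\sK}{{\mathscr K}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\tensor}{\otimes}
\newcommand{\red}{\hfill$\diamond$}

\theoremstyle{plain}
\newtheorem{m-thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{thm}[lem]{\sc Theorem}
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{\sc Example}
\newtheorem{rmk}[lem]{\sc Remark}
\newtheorem*{s-rmk}{\sc Remark}

\title{Sharp $k$-Positivity of Direct Images \\ in Proper K\"ahler Families}
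\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020): 32L05, 32L10}

\begin{document}

\begin{abstract}
Let $E$ be a Hermitian holomorphic vector bundle over a proper K\"ahler family $p:X\to B$ with $n$-dimensional fibers. We show that if $E$ is $(n-q+k)$-non-negative in the sense of Demailly then $R^qp_*(K_{X/B}\tensor E)$ is $k$-non-negative, and that this index is optimal. Conversely, every $k$-positive Hermitian bundle on a projective manifold arises isometrically in this way. For $q=0$ these results correct a statement of Varolin. We also find the exact index that forces local triviality, and we extend the positivity across singular fibers.
\end{abstract}

\maketitle

Unless we say otherwise, $p:X\to B$ is a proper surjective holomorphic submersion, its fibers $X_t$ have dimension $n\ge1$, and $B$ has dimension $m$. We are given a closed real $(1,1)$-form $\omega$ on $X$ that is positive along the fibers, and a holomorphic vector bundle $E\to X$ of rank $r$ with a smooth Hermitian metric $h$. As in \cite{v}, these data are called a \emph{proper K\"ahler family}.

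\section{Introduction}

For $0\le q\le n$ consider the field of Hilbert spaces $\sH^q\to B$ with fibers
\[
\sH^q_t:=H^q(X_t,K_{X_t}\tensor E|_{X_t}).
\]
It carries the \emph{Hodge metric}, for which the norm of a class is the $L^2$ norm of its harmonic representative. Wherever $\dim\sH^q_t$ is locally constant, Grauert's Theorem identifies $\sH^q$ with the locally free sheaf $R^qp_*(K_{X/B}\tensor E)$, and we say that $\sH^q$ is a vector bundle there.

Following Demailly \cite{dem-82}, call $h$ \emph{$k$-non-negative} (resp.\ \emph{$k$-positive}) if its curvature is non-negative (resp.\ positive) on the non-zero tensors of rank at most $k$ in $T^{1,0}_X\tensor E$. For $k=1$ this is the condition of Griffiths, and for $k\ge\min(r,\dim X)$ it is that of Nakano. For $k=0$ the condition is empty.

Berndtsson \cite{bo-annals} proved that $\sH^0$ is Nakano non-negative when $E$ is a non-negative line bundle. Mourougane and Takayama \cite{mt} proved the same for all $\sH^q$ when $E$ is Nakano non-negative. Varolin \cite{v} took up the intermediate conditions. Theorem 1 of \cite{v} asserts that $\sH^0$ is $k$-non-negative (resp.\ $k$-positive) whenever $h$ is, and Corollary 1.2 of \cite{v} is the special case in which $h$ is also Nakano positive on each fiber. (We quote from the arXiv version.) As stated, both assertions are false.

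\begin{ex}\label{first-ex}
Let $p:\bbP^1\times\bbP^1\to\bbP^1$ be the second projection. Three general sections of $\cO(1,2)$ have no common zero, so they define a rank $2$ bundle $E$ by
\[
0\to\cO(0,-1)\to\cO(1,1)^{\oplus3}\to E\to0.
\]
The quotient metric is Griffiths positive. Since the fibers are curves, it is Nakano positive on each of them. Now $K_{X/B}=\cO(-2,0)$, and $\cO(-1,1)$ has no cohomology on the fibers. Hence
\[
\sH^0\cong R^1p_*\cO(-2,-1)\cong\cO_{\bbP^1}(-1),
\]
which has no metric of non-negative curvature.
\red
\end{ex}

The first result of this article is a correct version of the statement, valid in every degree $q$.

\begin{m-thm}\label{main}
Let $(E,h)\to X\to B$ be a proper K\"ahler family, let $0\le q\le n$ and $k\ge1$, and suppose $h$ is $(n-q+k)$-non-negative.
\begin{enumerate}
\item[a.] If $q=0$ or $k\ge2$ then $\sH^q$ is a vector bundle over $B$.
\item[b.] On any open set over which $\sH^q$ is a vector bundle, the Hodge metric is $k$-non-negative. It is $k$-positive if $h$ is $(n-q+k)$-positive.
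\end{enumerate}
\end{m-thm}

\noindent The theorems of Berndtsson and of Mourougane--Takayama are the case of large $k$. Even their conclusion is obtained here from a weaker hypothesis when $q\ge1$: taking $k=m$ shows that $(\dim X-q)$-non-negativity of $h$ is enough for Nakano non-negativity of $\sH^q$.

Theorem \ref{main} has a converse.

\begin{m-thm}\label{converse}
Let $p:X\to B$ be a submersion of projective manifolds with connected fibers, let $0\le q\le n$ and $k\ge0$, and let $(V,g)\to B$ be any $k$-positive Hermitian holomorphic vector bundle. Then there are a K\"ahler form on $X$ and an $(n-q+k)$-non-negative bundle $(E,h)\to X$, which is $(n+k)$-positive if $q=0$, such that
\[
\sH^q\cong(V,g)\oplus(V',g')
\]
holomorphically and isometrically for some $(V',g')$. One can take $V'=0$ if $q\ge1$ or if $X=\bbP^n\times B$.
\end{m-thm}

\begin{cor}\label{iff}
Let $B$ be projective, $n\ge1$ and $k\ge0$. A Hermitian holomorphic vector bundle on $B$ is $k$-positive if and only if it is isometric to $p_*(K_{X/B}\tensor E)$ for some $(n+k)$-positive bundle $E$ on $X=\bbP^n\times B$.
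\end{cor}

\noindent In particular, with $k=0$, \emph{every} Hermitian holomorphic vector bundle on $B$ is the adjoint direct image of an $n$-positive one.

Since $r$-non-negativity already means Nakano non-negativity, Theorem \ref{main} may be stated with the index $\min(n-q+k,r)$. Likewise, it shows that $\sH^q$ is a vector bundle as soon as $h$ is $\min(n-q+2,n+1,r)$-non-negative. Neither index can be lowered for any value of the parameters.

\begin{m-thm}\label{sharp}
Fix $n\ge1$, $0\le q\le n$, $k\ge1$ and $r\ge2$.
\begin{enumerate}
\item[a.] Let $\ell=\min(n-q+k,r)$. There is a projective family with fiber dimension $n$ and an $(\ell-1)$-non-negative bundle $E$ of rank $r$ for which $\sH^q$ is a vector bundle that admits no $k$-non-negative metric. If $q=0$ then $E$ can be taken $(\ell-1)$-positive.
\item[b.] Let $\ell=\min(n-q+2,n+1,r)$. There is a proper K\"ahler family with fiber dimension $n$ and an $(\ell-1)$-non-negative bundle $E$ of rank $r$ for which $\dim\sH^q_t$ is not locally constant.
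\end{enumerate}
\end{m-thm}

\noindent The introduction of \cite{v} leaves open whether $k$-non-negativity of $h$ forces $\sH^0$ to be a vector bundle. By Theorems \ref{main} and \ref{sharp}, it does so exactly when $k\ge\min(n+1,r)$.

Our last result allows $p$ to have singular fibers.

\begin{m-thm}\label{singular}
Let $p:X\to B$ be a proper surjective holomorphic map of connected complex manifolds, with $(X,\omega)$ K\"ahler and $n=\dim X-\dim B\ge1$. Let $0\le q\le n$ and $k\ge1$, and suppose $h$ is $(n-q+k)$-non-negative. Put $\cR=R^qp_*(K_{X/B}\tensor E)$, and equip $\cR$ with the Hodge metric over the set $B^o$ of regular values near which all the sheaves $R^jp_*(K_{X/B}\tensor E)$ are locally free.
\begin{enumerate}
\item[a.] For each local section $\lambda$ of $\mathcal Hom(\cR,\cO_B)$, the function $\log\|\lambda\|$ extends across $B\setminus B^o$ as a plurisubharmonic function (possibly $\equiv-\infty$).
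\item[b.] Let $U\subset B$ be a Stein open set on which $\cR$ is locally free, let $\psi$ be smooth and strictly plurisubharmonic on $U$, and let $j\ge\max(1,m-k+1)$. Measure $\cR$-valued forms on $U$ with the Hodge metric, the weight $e^{-\psi}$ and the K\"ahler form $\ii\di\dbar\psi$. Then every $\dbar$-closed $L^2$ form $f$ of bidegree $(m,j)$ can be written $f=\dbar u$ on $U$, with $\|u\|^2\le\frac1j\|f\|^2$.
\end{enumerate}
\end{m-thm}

\noindent For Nakano non-negative $h$, Part a is due to Takayama \cite{takayama}, following \cite{mt-ext}, and $L^2$ estimates of the type in Part b are obtained in \cite[Remark 1.9]{qzz}.

We now indicate where the index $n-q+k$ comes from. Theorem \ref{curv-thm} expresses the curvature of $\sH^q$, evaluated on a tensor of rank $k$, as a fiber integral of the curvature of $h$ plus two further terms, which are non-negative in our situation. The tensors in the integrand involve $k$ horizontal directions and $n-q$ vertical ones. For $q=0$ the formula is essentially that of Berndtsson \cite{bo-sns} and Liu--Yang \cite{ly}, which is rederived in \cite{v}. Our examples do not conflict with it. The vertical directions are what is missed in the last step of the proof of \cite[Theorem 1]{v}; see also Remark \ref{schur-rmk}.

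\subsection*{Outline of the article}
\begin{enumerate}
\item[\S2.] We set up the Hodge theory on a single fiber.
\item[\S3.] We record the properties of Lie derivatives along horizontal lifts.
\item[\S4.] We prove Theorem \ref{main}.a by a differential inequality for small eigenforms, with no use of $L^2$ extension.
\item[\S5.] We compute the curvature of $\sH^q$ and prove Theorem \ref{main}.b.
\item[\S6.] We prove Theorem \ref{converse}.
\item[\S7.] We construct the examples of Theorem \ref{sharp}.
\item[\S8.] We prove Theorem \ref{singular}.
\end{enumerate}

\begin{s-rmk}
Several ingredients are borrowed. The rank count in Section \ref{hodge-sec} is the one behind Demailly's vanishing theorem \cite{dem-82}. Representing $\sH^q$ by holomorphic $(n-q,0)$-forms follows Takegoshi \cite{takegoshi} and \cite{mt}; local freeness in the Nakano case rests on \cite{takegoshi}. Differentiation along horizontal lifts goes back to Siu and Schumacher (see \cite{schumacher}). Organizing the computation as a Gauss formula follows \cite{bo-annals,v}, and the passage to a primitive representative is Berndtsson's device. Related curvature formulas for higher direct images are in \cite{bpw}.

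Among recent works, Huang \cite{huang} derives local freeness from the non-negativity of certain Bochner curvature operators on the total space, and Qing--Zhou--Zhu \cite{qzz} treat higher direct images twisted by pseudo-effective line bundles. Xu--Yang \cite{xy} prove a converse of Berndtsson's theorem of a different kind, in which positivity of a given line bundle is recovered from that of many direct images.
\red
\end{s-rmk}

\section{Hodge Theory on a Fiber}\label{hodge-sec}

\subsection{The curvature form}
Let $\nabla=\nabla^{1,0}+\dbar$ be the Chern connection of $h$ and $\Theta$ its curvature. For $(1,0)$-vectors $\xi,\eta$ write $\Theta_{\xi\bar\eta}=\Theta(\xi,\bar\eta)$. The Hermitian form $\theta_h$ on $T^{1,0}_X\tensor E$ is defined by
\[
\theta_h(\xi\tensor e,\eta\tensor f)=h(\Theta_{\xi\bar\eta}e,f),
\]
and we abbreviate $\theta_h(u)=\theta_h(u,u)$. Thus $h$ is $k$-non-negative if and only if $\theta_h\ge0$ on $S\tensor E_x$ for every subspace $S\subset T^{1,0}_{X,x}$ of dimension at most $k$.

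In the rest of this section forms live on a fixed fiber $X_t$. Put $\omega_j=\omega^j/j!$. At a given point we use coordinates on $X_t$ with $\omega=\ii\sum dz^a\wedge d\bar z^a$, so that the vectors $e_a=\di/\di z^a$ and the forms $dz^I$ are orthonormal. Let $S_I$ be the span of $\{e_a\ ;\ a\in I\}$.

An element of $T^{1,0}_X\tensor\Lambda^{j,0}_{X_t}\tensor E$ can be written $u=\sum_{|I|=j}u_I\tensor dz^I$ with $u_I\in T^{1,0}_X\tensor E$. We set $\theta_h(u,v)=\sum_I\theta_h(u_I,v_I)$, which does not depend on the orthonormal frame. For an $E$-valued $(j,0)$-form $\gamma$ define
\[
T\gamma:=\sum_ae_a\tensor(dz^a\wedge\gamma).
\]
Only indices $a\in I$ contribute to the coefficient of $dz^I$. Therefore
\begin{equation}\label{rank}
(T\gamma)_I\in S_I\tensor E,\qquad\dim S_I=|I|=j+1.
\end{equation}

\subsection{Harmonic forms}
Let $\Box^{1,0}$ be the Laplacian of $\nabla^{1,0}$, and let $\sK^j_t$ be its kernel on $E$-valued $(j,0)$-forms. The map $\gamma\mapsto\omega_{n-j}\wedge\gamma$ is the Hodge star up to a constant of modulus one. It is an isometry onto the $(n,n-j)$-forms, and it carries $\Box^{1,0}$ to the $\dbar$-Laplacian. We use it to identify
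\[
\sH^q_t=\sK^s_t,\qquad\text{where from now on }s:=n-q.
\]
On $(j,0)$-forms the K\"ahler identities and the Bochner--Kodaira--Nakano identity \cite[Chapter VII]{dem-book} read
\begin{equation}\label{kahler-id}
\nabla^{1,0*}\gamma=\ii\Lambda_\omega\dbar\gamma
\end{equation}
and
\begin{equation}\label{bkn}
\|\nabla^{1,0}\gamma\|^2+\|\nabla^{1,0*}\gamma\|^2=\|\dbar\gamma\|^2+\int_{X_t}\theta_h(T\gamma)\,\omega_n.
\end{equation}
Indeed, $\langle\Lambda_\omega\ii\Theta\wedge\gamma,\gamma\rangle=\sum_{a,b}\langle\Theta_{e_a\bar e_b}dz^a\wedge\gamma,dz^b\wedge\gamma\rangle=\theta_h(T\gamma)$.

\begin{lem}\label{bochner-lem}
Let $\gamma$ be an $E$-valued $(j,0)$-form on $X_t$.
\begin{enumerate}
\item[a.] If $h$ is $(j+1)$-non-negative then $\theta_h(T\gamma)\ge0$. Moreover $\gamma\in\sK^j_t$ if and only if $\nabla\gamma=0$, and in that case $\theta_h(T\gamma)\equiv0$.
\item[b.] If $h$ is $(j+2)$-non-negative then for all $\xi\in T^{1,0}_{X,x}$, $x\in X_t$, the $(j+1,0)$-form $(\bar\xi\lrcorner\Theta)\wedge\gamma$ on $X_t$ satisfies
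\[
|(\bar\xi\lrcorner\Theta)\wedge\gamma|^2\le|\Theta_{\xi\bar\xi}|\,\theta_h(T\gamma),
\]
where $|\Theta_{\xi\bar\xi}|$ is the operator norm.
\end{enumerate}
\end{lem}

\begin{proof}
Part a follows from \eqref{rank}, \eqref{kahler-id} and \eqref{bkn}. For Part b, note that $(\bar\xi\lrcorner\Theta)\wedge\gamma=-\sum_a\Theta_{e_a\bar\xi}\,dz^a\wedge\gamma$. The inner product of its $dz^I$-coefficient with a unit vector $f\in E_x$ is $-\theta_h((T\gamma)_I,\xi\tensor f)$. Both arguments lie in $(S_I+\bbC\xi)\tensor E_x$, where $\theta_h$ is non-negative. By the Cauchy--Schwarz inequality the squared norm of that coefficient is at most $|\Theta_{\xi\bar\xi}|\,\theta_h((T\gamma)_I)$. Now sum over $I$.
\end{proof}

\subsection{The Hodge--Riemann pairing}
Write $\{a\tensor e,b\tensor f\}=h(e,f)\,a\wedge\bar b$. On $E$-valued forms of total degree $j\le n$ define the Hermitian pairing
\[
Q(\alpha,\beta):=\ii^{\,j^2}\int_{X_t}\{\alpha,\beta\}\wedge\omega_{n-j}.
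\]
Forms of different bidegrees are $Q$-orthogonal. By the pointwise Hodge--Riemann relations, $Q$ equals the $L^2$ inner product $(\cdot,\cdot)$ on $(j,0)$-forms, and equals its negative on primitive $(j-1,1)$-forms. For a $(j-1)$-form $\zeta$, Stokes' Theorem gives
\begin{equation}\label{stokes}
Q(\alpha,\nabla\zeta)=(-1)^{j+1}\ii^{\,j^2}\int_{X_t}\{\nabla\alpha,\zeta\}\wedge\omega_{n-j}.
\end{equation}
In particular $\nabla$-closed forms are $Q$-orthogonal to $\nabla$-exact forms.

For a section $u=\sum_\nu w_\nu\tensor\gamma_\nu$ of $T^{1,0}_X\tensor\Lambda^{j,0}_{X_t}\tensor E$ over $X_t$, let $Ru$ be the $(j,1)$-form $\sum_\nu(w_\nu\lrcorner\Theta)\wedge\gamma_\nu$ on $X_t$.

\begin{lem}\label{parts-lem}
Let $\zeta$ be an $E$-valued $(j-1,0)$-form and let $\alpha$ be an $E$-valued $j$-form with $\nabla\alpha=-Ru$. Then
\[
Q(\alpha,\nabla\zeta)=\int_{X_t}\theta_h(u,T\zeta)\,\omega_n\quad\text{and}\quad Q(\nabla\zeta,\nabla\zeta)=\int_{X_t}\theta_h(T\zeta)\,\omega_n.
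\]
\end{lem}

\begin{proof}
We have $Ru=\sum_bd\bar z^b\wedge\rho_b$ with $\rho_b=\sum_\nu\Theta_{w_\nu\bar e_b}\gamma_\nu$. Hence
\[
\{\nabla\alpha,\zeta\}=(-1)^{j+1}\sum_b\{\rho_b,dz^b\wedge\zeta\}.
\]
By \eqref{stokes}, $Q(\alpha,\nabla\zeta)$ is the integral of $\sum_b\langle\rho_b,dz^b\wedge\zeta\rangle=\theta_h(u,T\zeta)$. The second formula is a special case of the first, because $\nabla\nabla\zeta=\Theta\wedge\zeta=-RT\zeta$.
\end{proof}

\section{Horizontal Lifts and Lie Derivatives}

A \emph{relative form} is a smooth $E$-valued form on $X$, taken modulo those that restrict to zero on every fiber. The connection $\nabla$ acts on relative forms, fiber by fiber. If a complex vector field $w$ on $X$ projects to a vector field on $B$, then the twisted Lie derivative
\[
L_w\alpha:=\nabla(w\lrcorner\alpha)+w\lrcorner\nabla\alpha
\]
preserves the ideal generated by $1$-forms from $B$, so it too acts on relative forms. From $\nabla^2=\Theta$ and from $L_w(a\tensor e)=L_wa\tensor e+a\tensor\nabla_we$ we get, respectively,
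\begin{equation}\label{comm1}
L_w\nabla\alpha-\nabla L_w\alpha=(w\lrcorner\Theta)\wedge\alpha
\end{equation}
and
\begin{equation}\label{comm2}
[L_w,L_{w'}]=L_{[w,w']}+\Theta(w,w').
\end{equation}

A complex vector field $\tau$ on $B$ has a unique lift $\xi_\tau$ such that $\xi_\tau\lrcorner\omega$ vanishes on the fibers. This \emph{horizontal lift} preserves type and commutes with conjugation. Write $L_\tau:=L_{\xi_\tau}$; on relative forms this operator is linear in $\tau$ over functions on $B$. Since $d\omega=0$, the form $L_\tau\omega=d(\xi_\tau\lrcorner\omega)$ vanishes on the fibers. Differentiating under the integral therefore gives
\begin{equation}\label{leibniz}
\tau\,Q(\alpha,\beta)=Q(L_\tau\alpha,\beta)+Q(\alpha,L_{\bar\tau}\beta).
\end{equation}

\begin{lem}\label{type-lem}
Let $\gamma$ be a relative $(j,0)$-form and let $\tau$ have type $(1,0)$. Then $L_{\bar\tau}\gamma$ has bidegree $(j,0)$, and $L_\tau\gamma$ is the sum of a $(j,0)$-form and a primitive $(j-1,1)$-form.
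\end{lem}

\begin{proof}
Representing $\gamma$ by a $(j,0)$-form on $X$, one reads the bidegrees from the definition of $L_w$. On the fibers $\omega^{n-j+1}\wedge\gamma=0$. Applying $L_\tau$ gives $\omega^{n-j+1}\wedge L_\tau\gamma=0$.
\end{proof}

For a real vector field $\tau$ on $B$ and a relative $(j,0)$-form $\gamma$, let $D_\tau\gamma$ be the $(j,0)$-component of $L_\tau\gamma$. By \eqref{leibniz}, $D$ is compatible with the $L^2$ metric.

\begin{lem}\label{comm-lem}
If $h$ is $(j+2)$-non-negative then
\[
\|[D_\tau,\nabla^{1,0}]\gamma\|^2\le C\left(\|\nabla^{1,0}\gamma\|^2+\|\nabla^{1,0*}\gamma\|^2\right)
\]
for all relative $(j,0)$-forms $\gamma$, where $C$ is independent of $\gamma$ and locally uniform in $t$.
\end{lem}

\begin{proof}
Write $\xi_\tau=\xi+\bar\xi$ with $\xi$ of type $(1,0)$. The $(j+1,0)$-component of \eqref{comm1} is
\[
[D_\tau,\nabla^{1,0}]\gamma=(\bar\xi\lrcorner\Theta)\wedge\gamma-(L_\tau\dbar\gamma)^{j+1,0}.
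\]
On relative $(j,1)$-forms the map $\beta\mapsto(L_\tau\beta)^{j+1,0}$ is linear over functions on $X$, since $L_\tau(f\beta)-fL_\tau\beta$ has bidegree $(j,1)$. So it is a smooth bundle map, and the last term above is bounded pointwise by a multiple of $|\dbar\gamma|$. The first term is bounded by Lemma \ref{bochner-lem}.b. Now apply \eqref{bkn}.
\end{proof}

\section{Local Triviality}\label{triv-sec}

Fix $t_o\in B$. Choose $\varepsilon>0$ smaller than every positive eigenvalue of $\Box^{1,0}$ on $(j,0)$-forms on $X_{t_o}$, $0\le j\le n$. Let $W^j_t$ be the sum of the eigenspaces on $X_t$ with eigenvalue less than $\varepsilon$, and let $\Pi$ be the orthogonal projection onto $W^j_t$. By the Kodaira--Spencer theory of families of elliptic operators \cite[\S7.1]{kodaira}, there is a coordinate ball $U$ centered at $t_o$ over which $\Pi$ depends smoothly on $t$ and the $W^j_t$ form smooth vector bundles $W^j$.

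The projection $\Pi$ commutes with $\nabla^{1,0}$ and $\nabla^{1,0*}$. Let $d^j:W^j\to W^{j+1}$ be the restriction of $\nabla^{1,0}$. Then $d^{-1}=0$ and $d^n=0$, and all the $d^j$ vanish at $t_o$.

\begin{prop}\label{gronwall}
If $h$ is $\ell$-non-negative then $d^j=0$ over $U$ for all $j\le\ell-2$.
\end{prop}

\begin{proof}
We use induction on $j$. Assume $j\le\ell-2$ and $d^{j-1}=0$. Taking adjoints, $\nabla^{1,0*}$ vanishes on $W^j$.

Consider a segment in $U$ starting at $t_o$, with parameter $x$ and velocity $\tau$. Let $\gamma$ be a section of $W^j$ along it that is parallel for the metric connection $\Pi D$. Then
\[
\Pi D_\tau(d^j\gamma)=\Pi[D_\tau,\nabla^{1,0}]\gamma+\nabla^{1,0}\Pi D_\tau\gamma=\Pi[D_\tau,\nabla^{1,0}]\gamma.
\]
By Lemma \ref{comm-lem} the right hand side has norm at most $C'\|d^j\gamma\|$. Consequently
\[
\frac{d}{dx}\|d^j\gamma\|^2\le2C'\|d^j\gamma\|^2.
\]
Since $d^j\gamma$ vanishes at $t_o$, it vanishes on the whole segment. Every vector of $W^j|_U$ is a value of such a section $\gamma$, so $d^j=0$.
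\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.a]
Take $\ell=s+k$ in Proposition \ref{gronwall}. Then $d^{s-1}=0$. We also have $d^s=0$, by the same proposition if $k\ge2$ and trivially if $s=n$. Hence $\sK^s_t=W^s_t$ for all $t\in U$, and the dimension is constant there.
\end{proof}

\section{The Curvature of $\sH^q$}

In this section $h$ is $(s+1)$-non-negative and $\dim\sH^q_t$ is constant. For an $E$-valued $s$-form $\alpha$, let $P\alpha$ be the orthogonal projection of $\alpha^{s,0}$ onto $\sK^s_t$, and let $P^\perp={\rm Id}-P$. Thus $P$ is the $Q$-orthogonal projection onto $\sK^s_t$. It depends smoothly on $t$ \cite[\S7.1]{kodaira}, so the smooth sections of $\sH^q$ are the relative $(s,0)$-forms $\gamma$ with $\nabla\gamma=0$. For such $\gamma$, \eqref{comm1} becomes
\begin{equation}\label{nablaL}
\nabla L_\tau\gamma=-(\xi_\tau\lrcorner\Theta)\wedge\gamma.
\end{equation}

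\subsection{The Chern connection}

\begin{prop}\label{chern}
The Chern connection of the Hodge metric is $\nabla^{\sH}_\tau=PL_\tau$.
\end{prop}

\begin{proof}
By \eqref{leibniz}, $PL$ is a metric connection. It remains to identify its $(0,1)$-part.

Work over a small ball $U$. A $\dbar$-closed $E^*$-valued $(0,s)$-form $\chi$ on $p^{-1}(U)$ defines a holomorphic section $\lambda_\chi$ of the dual of $\sH^q$, namely
\begin{equation}\label{lambda}
\lambda_\chi(\gamma)=\int_{X_t}\omega_q\wedge\gamma\wedge\chi.
\end{equation}
By Serre duality $\dim H^s(X_t,E^*)$ is constant. So by Grauert's Theorem the sections $\lambda_\chi$ span every fiber of the dual bundle.

Let $\gamma$ be a smooth section of $\sH^q$ and let $\tau$ have type $(1,0)$. Then
\[
\bar\tau\big(\lambda_\chi(\gamma)\big)=\int_{X_t}\omega_q\wedge L_{\bar\tau}\gamma\wedge\chi+\int_{X_t}\omega_q\wedge\gamma\wedge L_{\bar\tau}\chi.
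\]
Only the $(0,s)$-component of $L_{\bar\tau}\chi$ contributes to the last integral. That component is $\dbar(\bar\xi_\tau\lrcorner\chi)$, so the integral vanishes because $\dbar\gamma=0$. By Lemma \ref{type-lem} and \eqref{nablaL}, $L_{\bar\tau}\gamma$ is a $\dbar$-closed $(s,0)$-form. Hence $\omega_q\wedge L_{\bar\tau}\gamma$ is cohomologous to its harmonic part $\omega_q\wedge PL_{\bar\tau}\gamma$. Thus $\bar\tau(\lambda_\chi(\gamma))=\lambda_\chi(PL_{\bar\tau}\gamma)$ for all $\chi$, which says that $PL_{\bar\tau}$ is the $\dbar$-operator of $\sH^q$.
\end{proof}

\subsection{The curvature formula}

\begin{thm}\label{curv-thm}
Let $\tau_1,\dots,\tau_k\in T^{1,0}_{B,t}$, with horizontal lifts $\xi_1,\dots,\xi_k$. Let $\gamma_1,\dots,\gamma_k$ be smooth sections of $\sH^q$ near $t$, and put $\beta_{i\bar j}=P^\perp L_{\bar\tau_j}\gamma_i$. There are an $E$-valued $(s-1,0)$-form $\zeta$ and a primitive $E$-valued $(s-1,1)$-form $\eta$ on $X_t$ such that
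\begin{equation}\label{curv}
\sum_{i,j}(\Theta^{\sH}_{\tau_i\bar\tau_j}\gamma_i,\gamma_j)=\int_{X_t}\theta_h\Big(\sum_i\xi_i\tensor\gamma_i+T\zeta\Big)\,\omega_n+\|\eta\|^2+\sum_{i,j}(\beta_{i\bar j},\beta_{j\bar i}).
\end{equation}
If $h$ is $(s+2)$-non-negative then every $\beta_{i\bar j}$ is zero.
\end{thm}

\begin{proof}
Extend the $\tau_i$ as constant vector fields in a chart, and write $L_i=L_{\tau_i}$ and $L_{\bar j}=L_{\bar\tau_j}$. By Proposition \ref{chern}, $\Theta^{\sH}_{\tau_i\bar\tau_j}=[PL_i,PL_{\bar j}]$.

Differentiating $Q(P^\perp L_{\bar j}\gamma_i,\gamma_j)=0$ along $\tau_i$ by means of \eqref{leibniz} gives
\[
Q(PL_iPL_{\bar j}\gamma_i,\gamma_j)=Q(L_iL_{\bar j}\gamma_i,\gamma_j)+Q(P^\perp L_{\bar j}\gamma_i,P^\perp L_{\bar i}\gamma_j).
\]
In the same way,
\[
Q(PL_{\bar j}PL_i\gamma_i,\gamma_j)=Q(L_{\bar j}L_i\gamma_i,\gamma_j)+Q(P^\perp L_i\gamma_i,P^\perp L_j\gamma_j).
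\]
The vector field $v=[\xi_i,\bar\xi_j]$ is vertical, so $L_v\gamma_i=\nabla(v\lrcorner\gamma_i)$ on $X_t$. This form is $Q$-orthogonal to $\gamma_j$. Hence \eqref{comm2} yields $Q([L_i,L_{\bar j}]\gamma_i,\gamma_j)=(\Theta_{\xi_i\bar\xi_j}\gamma_i,\gamma_j)$. Set
\[
u=\sum_i\xi_i\tensor\gamma_i\quad\text{and}\quad\alpha=P^\perp\sum_iL_i\gamma_i.
\]
The $\beta_{i\bar j}$ have bidegree $(s,0)$ by Lemma \ref{type-lem}, so summing over $i$ and $j$ gives
\begin{equation}\label{gauss}
\sum_{i,j}(\Theta^{\sH}_{\tau_i\bar\tau_j}\gamma_i,\gamma_j)=\int_{X_t}\theta_h(u)\,\omega_n-Q(\alpha,\alpha)+\sum_{i,j}(\beta_{i\bar j},\beta_{j\bar i}).
\end{equation}

Next we compute $Q(\alpha,\alpha)$. By \eqref{nablaL}, $\nabla\alpha=-Ru$, a form of bidegree $(s,1)$. Thus $\alpha^{s,0}$ is $\nabla^{1,0}$-closed, and by construction it is orthogonal to $\sK^s_t$. The Hodge Theorem provides an $(s-1,0)$-form $\zeta$ with
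\[
\nabla^{1,0}\zeta=-\alpha^{s,0}\quad\text{and}\quad\nabla^{1,0*}\zeta=0.
\]
(If $s=0$ then $\alpha=0$ and $\zeta=0$.) By Lemma \ref{type-lem} and \eqref{kahler-id}, the form
\[
\eta:=\alpha+\nabla\zeta=\alpha^{s-1,1}+\dbar\zeta
\]
is primitive of bidegree $(s-1,1)$. Therefore, using Lemma \ref{parts-lem},
\[
-\|\eta\|^2=Q(\eta,\eta)=Q(\alpha,\alpha)+\int_{X_t}\big(2\,{\rm Re}\,\theta_h(u,T\zeta)+\theta_h(T\zeta)\big)\,\omega_n.
\]
Substitution in \eqref{gauss} proves \eqref{curv}.

Finally, suppose $h$ is $(s+2)$-non-negative. Lemma \ref{bochner-lem} shows that $(\bar\xi_j\lrcorner\Theta)\wedge\gamma_i=0$ on $X_t$. By \eqref{nablaL}, the $(s,0)$-form $L_{\bar j}\gamma_i$ is then $\nabla$-closed. So it lies in $\sK^s_t$, and $\beta_{i\bar j}=0$.
\end{proof}

\subsection{The proof of Theorem \ref{main}.b}
Suppose $h$ is $(s+k)$-non-negative, and consider \eqref{curv}. The last sum equals $\|\beta_{1\bar1}\|^2$ if $k=1$, and it vanishes if $k\ge2$. Put $\tilde u=\sum_i\xi_i\tensor\gamma_i+T\zeta$. By \eqref{rank}, for $|I|=s$ we have
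\[
\tilde u_I\in(\bbC\xi_1+\dots+\bbC\xi_k+S_I)\tensor E.
\]
So $\tilde u_I$ has rank at most $s+k$, and $\theta_h(\tilde u)\ge0$. This proves $k$-non-negativity.

The map $dp$ sends $\tilde u$ to $\sum_i\tau_i\tensor\gamma_i$. If the latter is a non-zero element of $T^{1,0}_{B,t}\tensor\sH^q_t$, then $\tilde u$ does not vanish identically on $X_t$. When $h$ is $(s+k)$-positive, the integral in \eqref{curv} is therefore positive.
\qed

\section{Prescribing the Direct Image}

\subsection{Exterior powers of the tangent bundle}
Let $\mathbb T$ be the holomorphic tangent bundle of $\bbP^M$. Give it the Fubini--Study metric, normalized so that the curvature of $\cO(1)$ is $(\xi,\bar\eta)\mapsto\langle\xi,\eta\rangle$. Then
\begin{equation}\label{fs}
\Theta^{\mathbb T}_{\xi\bar\eta}v=\langle\xi,\eta\rangle v+\langle v,\eta\rangle\xi.
\end{equation}
Let $F=\Lambda^s\mathbb T$, with curvature form $\theta_F$. In this section $e_1,\dots,e_M$ is an orthonormal basis of a fiber $\mathbb T_y$, and $\epsilon_a$ is exterior multiplication by $e_a$. By \eqref{fs}, $\Theta^F_{e_a\bar e_b}=s\delta_{ab}+\epsilon_a\epsilon_b^*$. Since $\epsilon_a\epsilon_b^*+\epsilon_b^*\epsilon_a=\delta_{ab}$, for $u=\sum_a e_a\tensor f_a$ we obtain
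\begin{equation}\label{wedge-curv}
\theta_F(u)=(s+1)|u|^2-\Big|\sum_ae_a\wedge f_a\Big|^2.
\end{equation}

\begin{lem}\label{wedge-lem}
Let $S$ be the span of $e_1,\dots,e_\ell$.
\begin{enumerate}
\item[a.] The eigenvalues of $\theta_F$ on $S\tensor F_y$ are non-negative integers. Its kernel $N_S$ is zero if $\ell\le s$.
\item[b.] Let $\ell\ge s$ and let $V$ be a vector space. If $u=\sum_{|J|=s}u_J\tensor e_J$ lies in $N_S\tensor V$, where $u_J\in S\tensor V$, then each $u_J$ has rank at most $\ell-s$.
\end{enumerate}
\end{lem}

\begin{proof}
The vectors $e_a\tensor e_J$ with $a\le\ell$ and $|J|=s$ are an orthonormal basis of $S\tensor F_y$. By \eqref{wedge-curv}, those with $a\in J$ are eigenvectors with eigenvalue $s+1$. Up to sign, the others are the vectors $e_a\tensor\epsilon_a^*e_K$ with $|K|=s+1$, $a\in K$ and $a\le\ell$.

Different sets $K$ give $\theta_F$-orthogonal blocks. The block of $K$ is the form
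\[
(s+1)\sum_a|x_a|^2-\Big|\sum_ax_a\Big|^2
\]
in $c_K=\#(K\cap\{1,\dots,\ell\})$ variables. Its eigenvalues belong to $\{s+1,\,s+1-c_K\}$. So only blocks with $K\subset\{1,\dots,\ell\}$ contribute to $N_S$, and Part a follows. It also follows that, in Part b, $u_J=0$ unless $J\subset\{1,\dots,\ell\}$, and then $u_J$ involves only the $\ell-s$ vectors $e_a$ with $a\le\ell$ and $a\notin J$.
\end{proof}

\subsection{The proof of Theorem \ref{converse}}
Embed $X$ and $B$ in projective spaces, and let $\omega_X$ and $\omega_B$ be the induced Fubini--Study forms. If $X=\bbP^n\times B$, use a Segre embedding of $X$ whose fibers are linear subspaces. For an integer $\mu\ge1$, combine the embedding of $X$ with the composite of $p$ and the $\mu$-th Veronese embedding of $B$, and then apply the Segre map. In the standard unitary normalizations this gives an embedding $\phi:X\to\bbP^M$ with
\[
\omega:=\phi^*\omega_{FS}=\omega_X+\mu\,p^*\omega_B.
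\]
In particular $|dp(\xi)|^2\le|\xi|^2/\mu$, where $T_B$ is measured with $\omega_B$. We claim that for large $\mu$ the bundle
\[
E:=\phi^*F\tensor p^*V,
\]
with the product metric $h$, has the required properties.

\medskip

\noindent{\sf Positivity.} Since $B$ is compact, there are constants $c,C>0$, independent of $\mu$, such that $|\theta_g(v,w)|\le C|v||w|$ for all $v,w$, and $\theta_g(v)\ge c|v|^2$ whenever $v$ has rank at most $k$.

Let $S\subset T^{1,0}_{X,x}\subset\mathbb T_{\phi(x)}$ have dimension at most $s+k$, and let $u\in S\tensor E_x$. Write $u=u'+u''$ with $u'\in N_S\tensor V_{p(x)}$ and $u''$ orthogonal to that subspace. Let $dp$ act on the factor $S$, and put $A=|dp\,u'|$ and $A'=|dp\,u''|$. We have
\[
\theta_h(u)=\theta_F(u)+\sum_J\theta_g(dp\,u_J),
\]
where $\theta_F$ is extended to $S\tensor E_x$ using $g$. By Lemma \ref{wedge-lem}, $\theta_F(u)\ge|u''|^2$ and each $dp\,u'_J$ has rank at most $k$. Therefore
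\[
\theta_h(u)\ge|u''|^2+cA^2-2CAA'-CA'^2\ge|u''|^2+\frac c2A^2-\Big(\frac{2C^2}c+C\Big)A'^2.
\]
Since $A'^2\le|u''|^2/\mu$, for $\mu\ge4C^2/c+2C$ we get
\[
\theta_h(u)\ge\frac12|u''|^2+\frac c2|dp\,u'|^2.
\]
Thus $h$ is $(s+k)$-non-negative.

Now suppose $q=0$ and $\theta_h(u)=0$. Then $u''=0$ and $dp\,u=0$. So $\theta_F(u)=0$ and $u\in S'\tensor E_x$, where $S'=S\cap\ker dp$ has dimension at most $n=s$. Lemma \ref{wedge-lem}.a gives $u=0$. Hence $h$ is $(n+k)$-positive.

\medskip

\noindent{\sf The direct image.} Let $\sH^q_F$ be the field associated to $\phi^*F$. Lemma \ref{wedge-lem}.a shows that $F$ is Nakano non-negative, so $\sH^q_F$ is a vector bundle by Theorem \ref{main}.a. Moreover $\sH^q=\sH^q_F\tensor V$, holomorphically and isometrically.

View $d\phi$ as a $\phi^*\mathbb T$-valued $(1,0)$-form on $X$. It is $\nabla$-closed because the Fubini--Study connection is torsion-free. Its $s$-th exterior power $\sigma=\Lambda^sd\phi$ is then a $\nabla$-closed $\phi^*F$-valued $(s,0)$-form on $X$, which is non-zero on every fiber. So $\sigma$ is a section of $\sH^q_F$. The form $L_\tau\sigma=\nabla(\xi_\tau\lrcorner\sigma)$ is $\nabla$-exact, so $PL_\tau\sigma=0$. By Proposition \ref{chern}, $\sigma$ is parallel. Hence $\sH^q_F$ is the orthogonal holomorphic direct sum of the trivial Hermitian line bundle and another bundle. Tensoring with $V$ gives the required decomposition.

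It remains to see that $\sH^q_F$ has rank $1$ if $q\ge1$ or $X=\bbP^n\times B$. In these cases
\[
H^i(X_t,K_{X_t}\tensor\phi^*\cO(j))=0\qquad\text{for }i\ge q\text{ and }1\le j\le s.
\]
This is Kodaira's theorem if $q\ge1$. In the product case it holds because $K_{\bbP^n}(j)$ has no cohomology for $1\le j\le n$. The exterior powers of the Euler sequence,
\[
0\to\Lambda^{j-1}\mathbb T\to\cO(j)^{\oplus\binom{M+1}{j}}\to\Lambda^j\mathbb T\to0,
\]
now give
\[
H^q(X_t,K_{X_t}\tensor\phi^*\Lambda^s\mathbb T)\cong H^{q+1}(X_t,K_{X_t}\tensor\phi^*\Lambda^{s-1}\mathbb T)\cong\dots\cong H^n(X_t,K_{X_t})\cong\bbC.
\]
The proof is complete.
\qed

\medskip

Corollary \ref{iff} follows at once from Theorems \ref{main} and \ref{converse}.

\section{Examples}

Let $\Omega$ denote the cotangent bundle of a projective space. Dualizing \eqref{fs}, one finds that the curvature form of $\Omega(c+1)$ is
\begin{equation}\label{omega-curv}
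u\mapsto c|u|^2-|{\rm tr}\,u|^2,\qquad u\in\mathbb T_y\tensor\mathbb T_y^*.
\end{equation}
Since $|{\rm tr}\,u|^2\le{\rm rank}(u)\,|u|^2$, the bundle $\Omega(c+1)$ is $c$-non-negative for every integer $c\ge0$. So is any pullback of it, and tensoring the pullback with a positive line bundle makes it $c$-positive.

To enlarge the fibers we multiply $X$ by a projective space $\bbP^j$ and take the exterior tensor product of $E$ with a line bundle. There are two cases, both governed by the K\"unneth formula.
\begin{enumerate}
\item[(A)] Using $K_{\bbP^j}^{-1}$ leaves every $\sH^i$ unchanged. It preserves $c$-non-negativity and $c$-positivity.
\item[(B)] Using $\cO_{\bbP^j}$ turns $\sH^i$ into $\sH^{i+j}$. It preserves $c$-non-negativity.
\end{enumerate}

\subsection{The proof of Theorem \ref{sharp}.a}
Write $\ell=a+b$ with $0\le a\le s$ and $1\le b\le k$, and let $p:X=\bbP^a\times\bbP^b\to\bbP^b$ be the projection. A choice of $\ell+1$ general sections of $\cO(1,2)$ defines a morphism $\pi:X\to\bbP^\ell$. Put
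\[
E_o=\pi^*\big(\Omega(\ell)\big)\tensor\cO(1,1)\quad\text{and}\quad E=E_o\oplus\cO(1,1)^{\oplus(r-\ell)}.
\]
Then $E$ has rank $r$ and is $(\ell-1)$-positive. Since $\ell-1\ge a$, it is Nakano positive on the fibers. By Nakano's vanishing theorem the higher direct images of $K_{X/B}\tensor E$ vanish, and $V=\sH^0$ is a vector bundle.

We have $E_o\tensor\cO(0,1)=\pi^*(\Omega(\ell+1))$, whose dual is $\pi^*\Omega^{\ell-1}$. The group $H^{\ell-1}(X,\pi^*\Omega^{\ell-1})$ is non-zero, because the pullback of the class of $\omega_{FS}^{\ell-1}$ maps to a non-zero multiple of $c_1(\cO(1,2))^{\ell-1}$ in $H^{\ell-1}(X,\Omega_X^{\ell-1})$. By Serre duality and the Leray spectral sequence,
\[
H^1(\bbP^b,K_{\bbP^b}\tensor V(1))=H^1(X,K_X\tensor E\tensor\cO(0,1))\ne0.
\]
Since $b\le k$, a $k$-non-negative metric on $V$ would be Nakano non-negative. Then $V(1)$ would be Nakano positive and this group would vanish. So $V$ has no such metric.

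Finally apply (A) with $j=s-a$ and (B) with $j=q$. The fiber dimension becomes $n$, and $\sH^q\cong V$.
\qed

\subsection{The proof of Theorem \ref{sharp}.b}
Put $a=\ell-1$, so that $1\le a\le\min(s+1,n)$. On $X=\bbP^a\times\bbC\to\bbC$ consider
\[
\pi(z,t)=[z_0^2:\dots:z_a^2:tz_0z_1]\in\bbP^{a+1}\quad\text{and}\quad E=\pi^*\big(\Omega(a+1)\big).
\]
This bundle has rank $\ell$ and is $(\ell-1)$-non-negative. On each fiber the Euler sequence gives
\[
0\to K_{\bbP^a}\tensor E|_{X_t}\to\cO(a-1)^{\oplus(a+2)}\to\cO(a+1)\to0.
\]
Hence $\sH^1_t$ is the degree $a+1$ part of the ring
\[
\bbC[z_0,\dots,z_a]/(z_0^2,\dots,z_a^2,tz_0z_1).
\]
For $t=0$ this space has the basis $z_0\cdots z_a$, and for $t\ne0$ it is zero. The same sequence shows that $\dim\sH^0_t-\dim\sH^1_t$ is constant. So both dimensions jump at $t=0$.

Add $r-\ell$ trivial summands to $E$. If $q=0$, apply (A) with $j=n-a$. If $q\ge1$, apply (A) with $j=s+1-a$ and (B) with $j=q-1$. In either case the fiber dimension becomes $n$ and $\dim\sH^q_t$ jumps.
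\qed

\begin{rmk}
Under strict positivity the threshold for local triviality of $\sH^0$ drops by one. An $n$-positive metric is Nakano positive on the fibers, so the higher cohomology vanishes and $\dim\sH^0_t$ is locally constant. On the other hand, for $a=n$ the bundle just constructed is isomorphic to $\pi^*(\Omega(n))\tensor\cO_{\bbP^n}(2)$. The last factor has a positive metric on $\bbP^n\times\bbC$, so this bundle is $(n-1)$-positive.
\red
\end{rmk}

\begin{rmk}\label{schur-rmk}
The direct proof of \cite[Corollary 1.2]{v} relies on the claim that $k$-positivity passes to the Schur complement of a positive definite block. Take the form \eqref{omega-curv} on $2\times2$ matrices with $c=3/2$. It is $1$-positive, and so it is positive definite on matrices whose first row is zero. But it is negative on the identity matrix, so its Schur complement is not non-negative.
\red
\end{rmk}

\section{Singular Fibers}

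\begin{proof}[Proof of Theorem \ref{singular}]
The complement of $B^o$ is a proper analytic subset of $B$. Over $B^o$ the direct images commute with base change, so $\cR=\sH^q$ there. By Theorem \ref{main}.b the Hodge metric is $k$-non-negative on $B^o$. In particular $\log\|\lambda\|$ is plurisubharmonic on $B^o$.

For Part a, it suffices to show that $\|\lambda\|$ is locally bounded near every point outside an analytic set of codimension at least $2$, since plurisubharmonic functions extend across such sets. Relative duality for proper maps \cite{rrv} gives a spectral sequence
\[
E_2^{a,b}=\mathcal Ext^a\big(R^{n-b}p_*(K_{X/B}\tensor E),\cO_B\big)\ \Longrightarrow\ R^{a+b}p_*E^*.
\]
Its edge map $R^sp_*E^*\to\mathcal Hom(\cR,\cO_B)$ is induced by cup product and trace. Over $B^o$ it is therefore the map $\chi\mapsto\lambda_\chi$ of \eqref{lambda}, up to a non-zero constant. The differentials leaving the position $(0,s)$ take values in subquotients of sheaves $\mathcal Ext^a(\cdot,\cO_B)$ with $a\ge2$, and these have supports of codimension at least $2$. So the edge map is surjective outside an analytic set $Z$ of codimension at least $2$.

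Near a point of $B\setminus Z$ we may thus write $\lambda=\lambda_\chi$, where $\chi$ is a smooth $\dbar$-closed $E^*$-valued $(0,s)$-form on the preimage of a neighborhood $U$. After shrinking $U$, properness lets us assume that $|\chi|$ is bounded. For $t\in U\cap B^o$ the Cauchy--Schwarz inequality gives
\[
\|\lambda\|_t^2\le\sup|\chi|^2\int_{X_t}\omega_n.
\]
The last integral is independent of $t$, because $\omega$ is closed and $B^o$ is connected. This proves Part a.

For Part b we may assume $U$ is connected. Choose a hypersurface $H\subset U$ that contains $U\setminus B^o$ and is the zero set of a holomorphic function. Then $U\setminus H$ is Stein, so it carries a complete K\"ahler metric. On $U\setminus H$ the Hodge metric is $(m-j+1)$-non-negative. By \cite[Lemma VII.7.2]{dem-book}, its curvature operator $[\ii\Theta^{\sH},\Lambda]$ is non-negative on $(m,j)$-forms, and the weight $e^{-\psi}$ adds $j\cdot{\rm Id}$ to this operator. Demailly's $L^2$ existence theorem \cite[Theorem VIII.6.1]{dem-book} solves $\dbar u=f$ on $U\setminus H$ with $\|u\|^2\le\frac1j\|f\|^2$. By Part a, the Hodge metric locally dominates a smooth metric for $\cR|_U$. Hence $u$ and $f$ are locally square integrable on $U$, and the equation extends across $H$ by \cite[Lemma VIII.7.3]{dem-book}.
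\end{proof}

\begin{rmk}
When $p$ is a submersion, the case $k=1$ of Theorem \ref{main}.b extends to the points where $\dim\sH^q_t$ jumps, in the following sense. Let $h$ be $(s+1)$-non-negative and let $\chi$ be as in \eqref{lambda}. Conjugation and the metric $h$ turn $\chi$ into a $\nabla^{1,0}$-closed $E$-valued $(s,0)$-form $\chi^\dagger$, and $\|\lambda_\chi\|_t$ is the norm of the projection of $\chi^\dagger$ onto $\sK^s_t$. Since $d^{s-1}=0$ by Proposition \ref{gronwall}, that projection equals $\Pi\chi^\dagger$. So $\|\lambda_\chi\|^2_t$ is smooth in $t$. Its logarithm is plurisubharmonic off a proper analytic subset, and hence everywhere by continuity.
\red
\end{rmk}

\end{document}
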